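\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}

\title{A limit on the new-physics background in Higgs decay to Z gamma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A loop of a singlet scalar and a vector-like lepton has been proposed as a
non-resonant source of $H\to\ell\ell\gamma$ events that could double the
apparent $H\to Z\gamma$ rate. Here the largest possible size of this
background is determined. For any number of such fields, with arbitrary
couplings and with masses above $m_H/2$, the one-loop dilepton spectrum is
bounded by the shift of the lepton magnetic moment and the universal shift of
the Higgs couplings. The minimal model reaches at least $80\%$ of the bound
near the $Z$ peak. With current limits, lepton universality, and the
interference with the Standard Model included, the branching fraction can
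exceed its Standard Model value by at most $63\%$ for $m_{\ell\ell}>50$~GeV
and by at most $22\%$ for $80<m_{\ell\ell}<100$~GeV.
\end{abstract}

\section{Introduction}

The decay $H\to Z\gamma$ is loop-induced in the Standard Model (SM), and its
rate is still poorly known. The Run~2 combination of ATLAS and CMS gave a
signal strength $\mu=2.2\pm0.7$~\cite{Comb}. The later results
$\mu=1.3^{+0.6}_{-0.5}$~\cite{ATLAS} and $\mu=1.10^{+0.52}_{-0.61}$~\cite{CMS}
agree with the SM, but leave room for corrections of order one.

The measured final state is $\ell\ell\gamma$ with $\ell=e,\mu$, so a
non-resonant amplitude can be mistaken for a change of the $HZ\gamma$ vertex.
This possibility was developed in Refs.~\cite{Proc,KKLT}, using a dimension-8
operator and a model with one singlet scalar and one vector-like lepton. Two
benchmark points were reported to raise the rate by a factor $2.06$. The
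interference with the SM was neglected, and other constraints, including the
muon magnetic moment, were examined at those two points. The size of the effect
that such models allow in general was left open.

This work answers that question with an inequality, Eq.~\eqref{eq:main}, that
holds for the whole multi-field class and contains no model couplings. It rests
on a new, positive representation of the loop amplitude. The use of the Higgs
wave-function shift as a probe of singlet scalars is taken from
Ref.~\cite{CEM}. Bounding a form factor by a two-point function through the
Cauchy--Schwarz inequality is familiar from hadron physics~\cite{BGL}, although
the argument below is made with Feynman parameters rather than dispersion
relations.

\section{The Standard Model}

Let $p_1$, $p_2$ and $q$ be the momenta of the lepton, antilepton and photon,
and define
\[
s=(p_1+p_2)^2,\quad t=(p_1+q)^2,\quad u=(p_2+q)^2,\quad T=t+u=m_H^2-s .
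\]
Lepton masses are neglected in the loop amplitudes. For right-handed leptons
the amplitude is $\mathcal M=a_1\mathcal T_1+a_2\mathcal T_2$, with
\begin{equation}
\mathcal T_r=\bar u(p_1)\left[(p_r\cdot\varepsilon^*)\,\slashed q
-(p_r\cdot q)\,\slashed\varepsilon^*\right]P_R\,v(p_2),
\end{equation}
and the rate per flavour is~\cite{KNN}
\begin{equation}\label{eq:rate}
\frac{d^2\Gamma}{ds\,dt}=\frac{s}{512\pi^3m_H^3}
\left(t^2|a_1|^2+u^2|a_2|^2\right).
\end{equation}
Left-handed leptons add a term of the same form. The tree-level amplitude flips
chirality and does not interfere in this limit.

The SM form factors split into gauge-independent resonant and non-resonant
parts~\cite{KNN},
\begin{equation}\label{eq:SM}
a_r^{\rm SM}=\frac{\alpha_Z}{s-m_Z^2+im_Z\Gamma_Z}+a_r^{\rm nr}(s,t),
\qquad \alpha_Z=-9.41\times10^{-6}~{\rm GeV}^{-1}.
\end{equation}

\section{New Physics}

\subsection{Effective Field Theory}

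The operator of Refs.~\cite{Proc,KKLT},
\begin{equation}\label{eq:EFT}
\mathcal L_{\rm eff}=\frac{g'}{\Lambda^4}\,|\Phi|^2\,
\partial_\nu(\bar\ell_R\gamma_\mu\ell_R)B^{\mu\nu},
\end{equation}
gives a constant form factor $a_1=a_2=a$ with $|a|=ev/\Lambda^4$, where
$v=246$~GeV. The resulting spectrum is
\begin{equation}\label{eq:const}
\frac{d\Gamma}{ds}=\frac{|a|^2\,s\,T^3}{768\pi^3m_H^3}.
\end{equation}
At this level $\Lambda$ is a free parameter. A relation to other observables
appears once the fields in the loop are specified.

\subsection{UV-complete models}

Consider any number of real singlets $S_i$ and of vector-like $SU(2)$-singlet
leptons $\Psi_f$ with $Y=Q=-1$, all odd under an unbroken $Z_2$. In the mass
basis, with masses $m_i$ and $M_f$, the interactions are
\begin{equation}\label{eq:UV}
\mathcal L\supset-\sum_{\ell,f,i}\left(y^\ell_{fi}\,S_i\bar\Psi_f\ell_R
+{\rm h.c.}\right)-\frac12\sum_{i,j}\lambda_{ij}S_iS_j
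\left(|\Phi|^2-\frac{v^2}{2}\right).
\end{equation}
The couplings $y^\ell_{fi}$ are complex and $\lambda_{ij}$ is real and
symmetric. The lightest new mass is denoted by $m_0$. It is assumed that
$m_0>m_H/2$, so that the Higgs boson cannot decay into the new states. With one
scalar and one fermion this is the model of
Refs.~\cite{Proc,KKLT,Toma,GLT}.

Fix $f,i,j$ and write $M=M_f$. In the box diagram, assign Feynman parameters
$z_1,z_2,x_1,x_2$ to the denominators $k^2-M^2$, $(k+q)^2-M^2$,
$(k-p_1)^2-m_i^2$ and $(k+q+p_2)^2-m_j^2$. After the shift
$k\to k+x_1p_1-x_2p_2-(x_2+z_2)q$, they combine into $(k^2-\Delta)^4$ with
\begin{equation}
\Delta=x_1m_i^2+x_2m_j^2+(z_1+z_2)M^2-x_1x_2m_H^2-x_1z_2t-x_2z_1u .
\end{equation}
The numerator is $\bar u\,[\slashed k\slashed\varepsilon^*(\slashed k+\slashed q)
+M^2\slashed\varepsilon^*]P_Rv$. After the same shift, the Dirac equations
reduce it to
\begin{equation}
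-2x_1(x_2+z_2)\,\mathcal T_1-2x_2(x_1+z_1)\,\mathcal T_2
\end{equation}
plus a multiple of $\bar u\slashed\varepsilon^*P_Rv$. The two diagrams with
emission from an external lepton are also multiples of
$\bar u\slashed\varepsilon^*P_Rv$, since the off-shell $H\ell\ell$ vertex
cancels the lepton propagator. This structure does not vanish for
$\varepsilon^*\to q$, so its total coefficient is zero by the Ward identity.
Up to a common sign that plays no role below, the complete result is
\begin{align}
a_r^{\rm NP}&=\frac{ev}{16\pi^2}\sum_{f,i,j}
y^{\ell*}_{fi}\lambda_{ij}y^\ell_{fj}\,I_r^{fij},\label{eq:a}\\
I_1^{fij}(t,u)&=2\int d^2x\,d^2z\;\delta(1-x_1-x_2-z_1-z_2)\,
\frac{x_1(x_2+z_2)}{\Delta^2},\label{eq:I}
\end{align}
with $I_2^{fij}(t,u)=I_1^{fji}(u,t)$. Both kernels are positive.

The normalization can be checked against a known result. Take one scalar of
mass $m$, and continue $m_H$ to just above $2m$. The imaginary part then comes
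from $z_{1,2}\to0$ and $x_{1,2}\simeq1/2$, and equals
\[
{\rm Im}\,I_r=\frac{\pi\beta}{2N_tN_u},\qquad
N_t=M^2+m^2-\frac t2,\quad N_u=M^2+m^2-\frac u2,
\]
where $\beta$ is the scalar velocity. Unitarity requires
${\rm Im}\,a_r^{\rm NP}=\lambda v\beta\,a_r^{SS}/(32\pi)$, where $a_r^{SS}$
describes $SS\to\ell\ell\gamma$ at rest. Hence $a_r^{SS}=e|y|^2/(N_tN_u)$. The
squared amplitude $\tfrac s2(t^2+u^2)|a_r^{SS}|^2$ agrees with Eq.~(20) of
Ref.~\cite{GLT}, in both mass dependence and normalization.

For later use, set $x_1=\xi w_1$, $z_1=\xi\bar w_1$, $x_2=\bar\xi w_2$ and
$z_2=\bar\xi\bar w_2$, where $\bar x\equiv1-x$. With all integrals over
$[0,1]$,
\begin{equation}\label{eq:E}
I_1=2\int d\xi\,dw_1\,dw_2\,\frac{w_1}{E^2},\qquad
E=\frac{\Delta}{\xi\bar\xi}.
\end{equation}

If $m_i=m_j=M$, the $\xi$ integral gives the second derivative of the bubble
function
\[
B(Q^2)=-\int d\xi\,\ln\left(1-\xi\bar\xi\,\frac{Q^2}{M^2}\right)
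=2-2\theta\cot\theta,\qquad \sin^2\theta=\frac{Q^2}{4M^2}.
\]
Explicitly, $I_1=2\int dw_1dw_2\,w_1B''(w_1w_2s+w_1t+w_2u)$, and at $u=0$ this
is elementary:
\begin{equation}\label{eq:closed}
I_1(t,0)=\mathcal I(t)\equiv\frac{2}{m_H^2-t}
\left[\frac{B(m_H^2)}{m_H^2}-\frac{B(t)}{t}\right].
\end{equation}
At fixed $m_H$, $I_1$ is increasing and convex in $(t,u)$. Symmetrizing in
$w_1\leftrightarrow w_2$ shows that $I_1(0,T)\le I_1(T,0)$, because $B''$ is
increasing. Therefore
\begin{equation}\label{eq:sandwich}
\mathcal I(t)\le I_1(t,u)\le\mathcal I(t+u).
\end{equation}
For $M\gg m_H$ one has $I_r\to1/(30M^4)$, which corresponds to
$1/\Lambda^4=|\lambda y^2|/(480\pi^2M^4)$ in Eq.~\eqref{eq:EFT}.

\subsection{A bound on the background}

The couplings of Eq.~\eqref{eq:UV} enter two other one-loop observables. The
first is the shift of the lepton magnetic moment~\cite{Lev},
\begin{equation}\label{eq:g2}
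d_\ell\equiv\frac{\Delta a_\ell}{m_\ell^2}
=\frac1{16\pi^2}\sum_{f,i}|y^\ell_{fi}|^2G_{fi},\qquad
G_{fi}=\int dz\,\frac{z^2\bar z}{zM_f^2+\bar zm_i^2}.
\end{equation}
The second is the residue $1/(1+\delta_H)$ of the Higgs propagator, which
multiplies all single-Higgs rates~\cite{CEM}. The slope of the self-energy gives
\begin{equation}\label{eq:dH}
\delta_H=\frac{v^2}{32\pi^2}\sum_{i,j}\lambda_{ij}^2K_{ij},\qquad
K_{ij}=\int d\xi\,\frac{\xi\bar\xi}{\xi m_i^2+\bar\xi m_j^2-\xi\bar\xi m_H^2}.
\end{equation}
Both sums contain only non-negative terms.

The main result is that, in every model of the form~\eqref{eq:UV}, the rate
obtained from $a_r^{\rm NP}$ alone satisfies
\begin{equation}\label{eq:main}
\boxed{\;\frac{d\Gamma_{\rm NP}}{ds}\le
\alpha_{\rm em}\,\delta_H\left(\frac{\Delta a_\ell}{m_\ell^2}\right)^{2}
\frac{(m_H^2-s)^3}{m_H^3}\;\frac{s}{s+4m_0^2-m_H^2}\;}
\end{equation}
for all $0<s<m_H^2$. The last factor is smaller than one, so dropping it gives
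a bound that is also independent of the new masses.

The proof consists of four steps. The first two establish the kernel inequality
\begin{equation}\label{eq:kernel}
\big(I_1^{fij}\big)^2\le\frac{48}{35}\,\frac{\Omega(t,u)}{m_0^2}\,
K_{ij}G_{fi}G_{fj},
\end{equation}
where
\begin{equation}
\Omega(t,u)=140\int d\xi\,\rho,\qquad
\rho=\frac{p^3}{(1-pt/m_0^2)^{3/2}\,(1-pu/m_0^2)},\qquad p=\xi\bar\xi .
\end{equation}
In these two steps the units are chosen so that $m_0=1$. All masses are then at
least $1$, and $t,u\le m_H^2<4$.

\paragraph{Step 1: extracting $K_{ij}$.}
The function $E$ in Eq.~\eqref{eq:E} is linear in each of $w_1$ and $w_2$. Its
corner values $E_{w_1w_2}$ are positive:
\[
E_{11}=\frac{\xi m_i^2+\bar\xi m_j^2}{p}-m_H^2,\quad
E_{10}=\frac{L_i}{p}-t,\quad E_{01}=\frac{L_j}{p}-u,\quad
E_{00}=\frac{M^2}{p},
\]
with $L_i=\xi m_i^2+\bar\xi M^2$ and $L_j=\bar\xi m_j^2+\xi M^2$. Note that
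$K_{ij}=\int d\xi/E_{11}$. The $w_2$ integral gives
\[
I_1=\int d\xi\,\phi(\xi),\qquad \phi=2\int\frac{w\,dw}{UV},\qquad
U=wE_{10}+\bar wE_{00},\quad V=wE_{11}+\bar wE_{01}.
\]
The Feynman identities
\[
\int\frac{dw}{V^2}=\frac1{E_{11}E_{01}},\qquad
\int\frac{3w^2\,dw}{U^4}=\frac1{E_{10}^3E_{00}},
\]
and two applications of the Cauchy--Schwarz inequality yield
\[
\phi^2\le4\int\frac{dw}{V^2}\int\frac{w^2dw}{U^2}
\le\frac43\,\frac{1}{E_{11}E_{01}E_{10}^{3/2}E_{00}^{1/2}} .
\]
Since $L_{i,j}\ge1$, one has $L_i-pt\ge L_i(1-pt)$, $L_j-pu\ge L_j(1-pu)$ and
$L_i^{3/2}\ge L_i$. A third application, now in $\xi$, gives
\begin{equation}\label{eq:step1}
I_1^2\le K_{ij}\int d\xi\,E_{11}\phi^2
\le\frac43\,K_{ij}\,\frac{\Omega}{140}\,\frac1M
\left\langle\frac1{L_iL_j}\right\rangle ,
\end{equation}
where $\langle\cdot\rangle$ is the normalized average with weight $\rho$.

\paragraph{Step 2: extracting $G_{fi}G_{fj}$.}
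The weight $12z^2\bar z$ has unit norm and mean $3/5$. Jensen's inequality
therefore gives
\[
12\,G_{fi}\ge1/g_i,\qquad g_i=(2m_i^2+3M^2)/5 .
\]
Because $\frac43\cdot\frac{144}{140}=\frac{48}{35}$, Eq.~\eqref{eq:kernel}
follows from Eq.~\eqref{eq:step1} once it is shown that
\begin{equation}\label{eq:X}
X\equiv\left\langle\frac{g_ig_j}{L_iL_j}\right\rangle\le M .
\end{equation}

The weight $\rho$ is symmetric under $\xi\leftrightarrow\bar\xi$, and
$\rho/p^3$ is non-decreasing in $p$. The average of a decreasing function of
$p$ is thus at most its average with the weight $140p^3$. In particular,
\[
\Big\langle\frac1p\Big\rangle\le\frac{14}3,\qquad
\Big\langle\frac1\xi\Big\rangle=\Big\langle\frac1{2p}\Big\rangle\le\frac73,\qquad
\Big\langle\frac1{\xi^2}\Big\rangle=\Big\langle\frac{1-2p}{2p^2}\Big\rangle\le7 .
\]
In terms of $\nu_i=2m_i^2/(5g_i)\in(0,1)$,
\[
g_i/L_i=\left[\tfrac52\,\xi\,\nu_i+\tfrac53\,\bar\xi\,(1-\nu_i)\right]^{-1},
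\]
and the same holds for $j$ with $\xi\leftrightarrow\bar\xi$. Hence $X$ is
convex in $\nu_i$ and in $\nu_j$ separately. At the nodes $\nu_i=0,\frac25,1$
the ratio $g_i/L_i$ equals $3/(5\bar\xi)$, $1$ and $2/(5\xi)$. The moments above
then give the following upper bounds on $X$:
\[
\begin{array}{c|ccc}
 & \nu_j=0 & \nu_j=2/5 & \nu_j=1\\ \hline
\nu_i=0 & 42/25 & 7/5 & 42/25\\
\nu_i=2/5 & 7/5 & 1 & 14/15\\
\nu_i=1 & 42/25 & 14/15 & 56/75
\end{array}
\]

The condition $m_{i,j}\ge1$ means that $\nu_{i,j}\ge\frac25(1-\eta)$, with
$\eta=3(M^2-1)/(3M^2+2)\in[0,1)$. Write each $\nu$ as a convex combination of
its two neighbouring nodes. The weights $\eta_i,\eta_j$ on the node $0$ are at
most $\eta$. There are three cases:
\begin{itemize}
\item if both $\nu$'s are at least $\frac25$, then $X\le1$;
\item if exactly one is smaller, then $X\le1+\frac{17}{25}\eta$;
\item if both are smaller, then
$X\le1+\frac25(\eta_i+\eta_j)-\frac3{25}\eta_i\eta_j$.
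\end{itemize}
In all cases $X\le1+\frac45\eta$. Finally,
\[
M^2=1+\frac53\,\frac{\eta}{1-\eta}\ge1+\frac53(\eta+\eta^2)
\ge\Big(1+\frac45\eta\Big)^2,
\]
which proves Eqs.~\eqref{eq:X} and~\eqref{eq:kernel}.

\paragraph{Step 3: summing over the fields.}
For each $f$, the Cauchy--Schwarz inequality in the pair $(i,j)$ gives
\begin{equation}\label{eq:sum}
\sum_{i,j}|y^\ell_{fi}\lambda_{ij}y^\ell_{fj}|\sqrt{K_{ij}G_{fi}G_{fj}}
\le\Big(\sum_{i,j}\lambda_{ij}^2K_{ij}\Big)^{1/2}\sum_i|y^\ell_{fi}|^2G_{fi}.
\end{equation}
Summing over $f$ and using Eqs.~\eqref{eq:a}, \eqref{eq:g2}, \eqref{eq:dH}
and~\eqref{eq:kernel}, one obtains a bound at every point of the Dalitz plot,
\begin{equation}\label{eq:point}
|a_1^{\rm NP}|^2\le\frac{6144\pi^3}{35}\,
\frac{\alpha_{\rm em}\,\delta_H\,d_\ell^2}{m_0^2}\,\Omega(t,u).
\end{equation}
The same holds for $a_2^{\rm NP}$ with $t\leftrightarrow u$.

\paragraph{Step 4: the angular integral.}
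Inserting Eq.~\eqref{eq:point} into Eq.~\eqref{eq:rate} and setting $t=cT$
gives
\begin{equation}\label{eq:ang}
\frac{d\Gamma_{\rm NP}}{ds}\le\frac{32}{35}\,\alpha_{\rm em}\delta_Hd_\ell^2\,
\frac{sT^3}{4m_0^2m_H^3}\,\overline\Omega,\qquad
\overline\Omega=\int dc\;3c^2\,\Omega(cT,\bar cT).
\end{equation}
Expand $\overline\Omega=\sum_Nr_N\tau^N$ in $\tau=T/(4m_0^2)<1$. With $(x)_N$
the rising factorial and $\kappa_n=(3/2)_n/n!$,
\[
r_N=\frac{(4)_N}{(9/2)_N}\,\frac{3}{N+3}
\sum_{k=0}^N\kappa_{N-k}\binom{N+2}{k}^{-1}.
\]
The first coefficients are $r_0=1$, $r_1=\frac{11}9$, $r_2=\frac{116}{99}$ and
$r_3=\frac{150}{143}$. For $N\ge4$, use $\kappa_{N-k}\le\kappa_N$, and
$\binom{N+2}{k}\ge\binom{N+2}{2}$ for $2\le k\le N$. This gives
\[
r_N\le\frac{105\,(N+1)(N+2)}{2(2N+3)(2N+5)(2N+7)}
\left[1+\frac{3N-1}{(N+1)(N+2)}\right].
\]
Both factors decrease for $N\ge4$, and their product at $N=4$ is below
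$1.004<r_3$. Replacing every $r_N$ with $N\ge4$ by $r_3$,
\[
(1-\tau)\,\overline\Omega\le1+\frac29\tau-\frac5{99}\tau^2
-\frac{158}{1287}\tau^3<1.09<\frac{35}{32},
\]
since the cubic has its maximum $1.0894$ on $[0,1]$ at $\tau=0.652$. With
$4m_0^2(1-\tau)=s+4m_0^2-m_H^2$, Eq.~\eqref{eq:ang} becomes
Eq.~\eqref{eq:main}. This completes the proof.

\medskip
The bound is close to optimal. For one scalar and one fermion of equal mass
$M$, the ratio of the exact rate to the right-hand side of Eq.~\eqref{eq:main}
does not depend on the couplings. By Eq.~\eqref{eq:sandwich} and Jensen's
inequality it satisfies
\[
\frac{4M^2-T}{6KG^2}\int dc\;3c^2\,I_1^2(cT,\bar cT)\;\ge\;
\frac{4M^2-T}{6KG^2}\;\mathcal I^2(3T/4).
\]
For $M=m_H/\sqrt3$ one has $G=1/(4m_H^2)$ and $m_H^2K=4\pi/(3\sqrt3)-1$, while
Eq.~\eqref{eq:closed} gives $m_H^4\,\mathcal I(0)=0.5816$ and
$m_H^4\,\mathcal I(3m_H^2/8)=0.7148$. The ratio is then above $0.84$ at the
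endpoint $s=m_H^2$, and at least $0.80$ at $s=m_H^2/2$, which is
$m_{\ell\ell}=88$~GeV. The constant in Eq.~\eqref{eq:main} therefore cannot be
lowered by more than $16\%$.

Equation~\eqref{eq:main} also holds when vector-like doublets coupled to the
left-handed leptons are added, provided the heavy fermions have no Yukawa
couplings to $\Phi$. The two chiralities then contribute $d_R,d_L\ge0$ to
$d_\ell$ and do not interfere, and $d_R^2+d_L^2\le d_\ell^2$. The numbers below
refer to Eq.~\eqref{eq:UV}.

\section{Phenomenology}

The inputs are $\Delta a_\mu=(38\pm63)\times10^{-11}$~\cite{WP} and the
inclusive Higgs signal strength $0.990^{+0.053}_{-0.051}$~\cite{Incl}.
Rounding the one-sided $95\%$ limits upward gives
$\Delta a_\mu\le1.5\times10^{-9}$ and $\delta_H\le0.11$. With $m_H=125$~GeV,
\begin{equation}\label{eq:Gstar}
\Gamma_*\equiv\alpha_{\rm em}\,\delta_H\,d_\mu^2\,m_H^5<0.443~{\rm keV}.
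\end{equation}
As in Refs.~\cite{Proc,KKLT}, lepton universality is assumed. Only
$d_e\le d_\mu$ is needed.

This assumption can be replaced by a limit on the $Ze_Re_R$ vertex. The fields
$\Psi_f$ and $\ell_R$ have equal gauge charges, so the relative vertex
correction at momentum transfer $Q^2$ is
\[
F_\ell(Q^2)=\sum_{f,i}\frac{|y^\ell_{fi}|^2}{16\pi^2}\int_{z\le1}dz_1dz_2
\left[\frac{M_f^2+z_1z_2Q^2}{L-z_1z_2Q^2}-\frac{M_f^2}{L}
-\ln\Big(1-\frac{z_1z_2Q^2}{L}\Big)\right],
\]
with $z=z_1+z_2$ and $L=zM_f^2+\bar zm_i^2$. All its Taylor coefficients in
$Q^2$ are non-negative. Integration by parts gives
$\int dz\,z^3M_f^2/L^2=3G_{fi}$ and $\int dz\,z^3/L\ge2G_{fi}$. The linear term
alone then implies
\[
F_\ell(m_Z^2)\ge\tfrac76\,m_Z^2\,d_\ell .
\]
Thus $F_e\le1.3\times10^{-3}$, which is of the order of the LEP
precision~\cite{LEP}, is enough for Eq.~\eqref{eq:Gstar} to hold for electrons.
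An electroweak fit would also have to include the oblique corrections of the
$\Psi_f$, and is not attempted here.

The change of the rate, summed over $e$ and $\mu$, is
$\Gamma_{\rm NP}+\Gamma^{\rm res}_{\rm int}+\Gamma^{\rm nr}_{\rm int}$. The last
two terms are the interference with the two parts of Eq.~\eqref{eq:SM}. Write
$\hat s=s/m_H^2$, and consider a window $\hat s_1<\hat s<\hat s_2$ containing
the $Z$ peak, with any further cuts that do not distinguish the lepton charges.
Equation~\eqref{eq:main} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:NP}
\Gamma_{\rm NP}\le\frac{\Gamma_*}{2}\left[(1-\hat s_1)^4-(1-\hat s_2)^4\right],
\qquad
|\Gamma^{\rm nr}_{\rm int}|\le2\sqrt{\Gamma_{\rm NP}\,\Gamma^{\rm SM}_{\rm nr}},
\end{equation}
where $\Gamma^{\rm SM}_{\rm nr}$ is the non-resonant SM rate after the cuts.

The resonant interference needs more care. Equation~\eqref{eq:a} implies
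$a_2^{\rm NP}(t,u)=a_1^{\rm NP}(u,t)^*$, so the imaginary parts cancel under
such cuts. Only the real part of the $Z$ propagator contributes, and it changes
sign at the peak. Since each $I_r^{fij}$ is positive, its contribution is the
difference of two non-negative integrals, one from each side of the peak. It is
bounded by the larger of the two, and cuts can only reduce each of them.
Applying Eqs.~\eqref{eq:kernel} and~\eqref{eq:sum}, then the Cauchy--Schwarz
inequality in $t$ and Step~4, one finds
\begin{equation}\label{eq:int}
|\Gamma^{\rm res}_{\rm int}|\le
4\sqrt{\frac{\Gamma_*\,\alpha_Z^2\,m_H^3}{768\pi^3}}\;J\le0.227\,J~{\rm keV},
\qquad J=\max(J_-,J_+).
\end{equation}
Here $J_\pm$ are the integrals of
\[
\frac{h(\hat s)\,|\hat s-\hat s_Z|}{(\hat s-\hat s_Z)^2+\gamma^2},\qquad
h(\hat s)=\sqrt{\hat s}\,(1-\hat s)^3,
\]
over the parts of the window above and below $\hat s_Z=m_Z^2/m_H^2=0.5322$, and
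$\gamma=m_Z\Gamma_Z/m_H^2=0.01456$.

The function $h$ decreases above $\hat s_Z$, where it equals $h_Z=0.0747$. Also
$-h'<0.52$, the maximum being at $35\hat s^2-10\hat s=1$. With
$D_-=\hat s_Z-\hat s_1$ and $D_+=\hat s_2-\hat s_Z$, it follows that
\begin{align*}
J_+&\le\frac{h_Z}{2}\ln\Big(1+\frac{D_+^2}{\gamma^2}\Big),\\
J_-&\le\frac{h_Z}{2}\ln\Big(1+\frac{D_-^2}{\gamma^2}\Big)
+0.52\Big(D_--\gamma\arctan\frac{D_-}{\gamma}\Big).
\end{align*}

The results are collected in Tab.~\ref{tab}. The factor $1/(1+\delta_H)$
cancels in the branching fraction, but remains in the production rate, so that
$\mu=({\rm Br}/{\rm Br}_{\rm SM})/(1+\delta_H)$. The bound on $\mu$ increases
with $\delta_H$ over the allowed range, and is evaluated at $\delta_H=0.11$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|c|ccc|cc|c|}
\hline
$m_{\ell\ell}$ [GeV] & $\Gamma^{\rm SM}_{\rm tot}$ & $\Gamma^{\rm SM}_{\rm nr}$
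& $J$ & $\Gamma_{\rm NP}$ & $|\Gamma^{\rm res}_{\rm int}|$
& $|\Gamma^{\rm nr}_{\rm int}|$ & $\frac{\rm Br}{{\rm Br}_{\rm SM}}$ & $\mu$
& Ref.~\cite{Proc}\\
\hline
50--125 & 0.451 & 0.0125 & 0.425 & 0.111 & 0.097 & 0.075 & \textbf{1.63} & 1.47 & 2.06\\
70--125 & 0.440 & 0.0055 & 0.305 & 0.050 & 0.070 & 0.034 & \textbf{1.35} & 1.22 & 1.71\\
80--100 & 0.416 & 0.0030 & 0.213 & 0.024 & 0.049 & 0.017 & \textbf{1.22} & 1.10 & 1.39\\
\hline
\end{tabular}
\caption{Upper bounds for all models~\eqref{eq:UV}, from
Eqs.~\eqref{eq:Gstar}--\eqref{eq:int}. Rates are in keV and are summed over $e$
and $\mu$. The SM rates are those of Tables~I and~II of Ref.~\cite{KKLT} with
its CMS cuts; $0.0005$~keV per bin has been added to
$\Gamma^{\rm SM}_{\rm nr}$ to cover rounding. The last column is the value of
${\rm Br}/{\rm Br}_{\rm SM}$ reported for the $62.5$~GeV benchmark.}
\label{tab}
\end{table}

In every row the reported benchmark value exceeds the bound. The last row is
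the mass window of the recent CMS analysis~\cite{CMS}. There the branching
fraction lies between $0.84$ and $1.22$ times the SM value, a range much
narrower than the present experimental error. The ratios in the table count
events after cuts, and do not model the experimental fits.

The limits scale simply with the inputs: $\Gamma_{\rm NP}$ as
$\delta_H\,\Delta a_\mu^2$, and the interference terms as
$\sqrt{\delta_H}\,\Delta a_\mu$. The updated SM prediction for $a_\mu$ matters
here. With the older value $\Delta a_\mu=2.5\times10^{-9}$ used in
Ref.~\cite{KKLT}, the bound in the last row would be $1.43$, and the first row
would no longer exclude $2.06$.

The two benchmarks can also be examined directly. The couplings of
Ref.~\cite{Proc}, $y=1.66$ at $M=62.5$~GeV and $y=10.5$ at $M=100$~GeV, give
$\Delta a_\mu=4.2\times10^{-9}$ and $6.5\times10^{-8}$, both above the limit.
In addition, the rates found here are smaller than those reported. For
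$90<m_{\ell\ell}<100$~GeV without further cuts, Eq.~\eqref{eq:sandwich} gives
\[
I_r\le1.83\times10^{-8}~{\rm GeV}^{-4}\ \ (M=62.5~{\rm GeV}),\qquad
I_r\le4.92\times10^{-10}~{\rm GeV}^{-4}\ \ (M=100~{\rm GeV}).
\]
With $\lambda y^2=0.72$ and $28.1$, Eq.~\eqref{eq:const} then gives
$\Gamma_{\rm NP}\le0.0082$~keV and $0.0091$~keV. Table~III of Ref.~\cite{KKLT}
lists $0.058$~keV and $0.080$~keV. The similar size of the two discrepancies
suggests a difference in overall normalization, whose origin has not been
identified. The normalization used here is the one checked against
Ref.~\cite{GLT} in Sec.~3.2.

\section{Conclusions}

In models with singlet scalars and vector-like leptons, the non-resonant
contribution to $H\to\ell\ell\gamma$ is controlled by the lepton magnetic
moment and the Higgs wave-function shift. Equation~\eqref{eq:main} expresses
this for any number of fields and any couplings, and its constant is within
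$16\%$ of the best possible one. With current inputs, no model in the class
doubles the apparent $H\to Z\gamma$ rate, even when the interference with the
SM is as favourable as possible. In the window $80$--$100$~GeV the signal
strength cannot exceed $1.10$.

The result holds at one loop, at leading order in the lepton masses, and for
new masses above $m_H/2$. Its numerical application assumes that no other
sector cancels $\Delta a_\mu$ or $\delta_H$. It does not exclude the
operator~\eqref{eq:EFT} as such. A larger non-resonant signal would, however,
require ingredients outside Eq.~\eqref{eq:UV}, such as charged scalars, Higgs
couplings to the heavy fermions, or states light enough to be produced in Higgs
decay.

\end{document}
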